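# A short proof of Chang's omitting types theorems in Łukasiewicz logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spada recently proved two Chang-style omitting types theorems for standard first-order Łukasiewicz logic, using real-valued infinite forcing. We prove both at full strength by one construction: an ω-chain of models, each satisfying a maximal satisfiable set of sentences of bounded quantifier complexity. The only logical result we quote is compactness. The proof uses no forcing and needs no truth constants.

## 1. The theorems

We use the definitions of [8]. The language $L$ may have any cardinality. It may, but need not, contain function symbols and rational truth constants. As in [8], crisp equality is adjoined if it is absent. Remark 1 shows that this is necessary.

Structures are nonempty, and predicates take values in $[0,1]$. The connectives $\neg,\to,\wedge,\oplus,\odot$ are interpreted by
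$$1-u,\quad \min(1,1-u+v),\quad \min(u,v),\quad \min(1,u+v),\quad \max(0,u+v-1),$$
and $\exists,\forall$ by supremum and infimum. We write $\varphi^A$ for the value of $\varphi$ in $A$. We say that $\varphi$ is *true* in $A$, and write $A\models\varphi$, if this value is $1$.

The prenex classes $\Sigma_k,\Pi_k$ are the usual ones, with empty quantifier blocks allowed. Formulas that have the same value in all structures under all assignments are identified. Extensions are *exact*: they preserve the values of atomic formulas. Tuples are finite.

A *$T$-type* is a set $\Gamma(\bar x)$ of formulas that is closed under $\wedge$ and finitely satisfiable together with $T$. It is a *$\Sigma_k$-type* if $\Gamma\subseteq\Sigma_k$. A tuple *realizes* $\Gamma$ if it makes every member true, and a structure with no such tuple *omits* $\Gamma$. We write $T\cup\Delta\models\gamma$ if $\gamma$ is true of every tuple that realizes $\Delta$ in a model of $T$.

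A $\Sigma_{n+2}$-type $\Gamma$ is *$(n+2)$-existential* if there is no $\Sigma_{n+1}$-type $\Delta$ with $T\cup\Delta\models\gamma$ for all $\gamma\in\Gamma$.

**Theorem 1** (Spada). *Let $n\ge0$, let $T$ be a $\Pi_{n+2}$-theory, and let $M\models T$. Then $M$ has an exact extension $M^*\models T$ that realizes every $\Sigma_{n+1}$-type realized in $M$ and omits every $(n+2)$-existential type.*

Let $\Delta_{\Sigma_m}$ be the set of members of $\Delta$ that are equivalent over $T$ to a $\Sigma_m$-formula. A $T$-type is *infinity-universal* if it has an enumeration $(\gamma_k)_{k<\omega}$ and there is a strictly increasing $f\colon\omega\to\omega$ such that:

1. $T\models\gamma_{k+1}\to\gamma_k$ for all $k$;
2. each $\gamma_k$ is in $\Pi_{f(k)}$ and is not equivalent over $T$ to a $\Sigma_{f(k)}$-formula;
3. there is no $T$-type $\Delta$ with $T\cup\Delta_{\Sigma_{f(k)}}\models\gamma_k$ for all sufficiently large $k$.

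**Theorem 2** (Spada). *For every theory $T$, every $M\models T$ has an exact extension $M^*\models T$ that omits every infinity-universal type.*

## 2. Previous work and what is new

The two-valued theorem is due to Chang [3], and Lablanquie recovered it by infinite forcing in 1978. For this history I rely on [8].

The only earlier proof of Theorems 1 and 2 that I know is Spada's [8]. It runs as follows:

- It adds rational truth constants and proves a uniform gap lemma and an extension theorem for the $\Pi_{n+1}$-consequences of $T$.
- It defines real-valued forcing and proves a density lemma using a chain of length $\omega_1$.
- It builds generic structures by transfinite recursion, compares forcing with truth, and shows that generic structures satisfy the $\Pi_{n+2}$-consequences of $T$.
- It proves an approximate form of a lemma of Lablanquie.
- For Theorem 2, it stacks infinitely many generic extensions.

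**What is new** is a proof of both theorems that uses none of these steps. It shares with [8] only compactness, the prenex rules, and the chain lemma, which we need only for ω-chains. Everything else is replaced by Lemmas 1 and 2 below and one application of Zorn's lemma at each step of the chain.

The proof also gives slightly more. The types $\Delta$ produced in [8] belong to the expansion of $L$ by rational truth constants. Ours belong to $L$ itself.

The ingredients have classical sources, and I claim no novelty in the two-valued case. The guiding idea is the correspondence between existentially closed models and maximal existential types; see [7, §3.2] and [6, §2.1]. In continuous logic, Usvyatsov [9, §§2.3 and 3] constructs existentially closed models and proves a version of Lemma 2 for conditions with numerical bounds. Lemma 3 is the Tarski–Vaught chain argument. The doubling terms in Lemma 1 are a standard device in Łukasiewicz logic, used for example in [5]. Here they show that the true sentences of each prenex class determine all values in that class. This removes the obstruction described in the introduction of [8].

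## 3. Three lemmas

We quote the following standard theorem.

**Compactness** ([1]; [4, Theorem 5.4.24]). *A set of sentences has a model if each of its finite subsets has one.*

With crisp equality, function symbols and truth constants, this is the ultraproduct compactness theorem of [2, §5] for structures with the discrete metric.

We also use the prenex rules. The operations $\wedge,\oplus,\odot$ are continuous and nondecreasing, so they commute with suprema and infima in each argument. Negation exchanges suprema and infima, and $\varphi\to\psi$ equals $\neg\varphi\oplus\psi$. After renaming bound variables, we can therefore pull out quantifiers block by block. Hence:

- every formula lies in some $\Sigma_k$, and $\Sigma_k\cup\Pi_k\subseteq\Sigma_{k+1}\cap\Pi_{k+1}$;
- negation exchanges $\Sigma_k$ and $\Pi_k$;
- $\Sigma_k$ is closed under $\wedge,\oplus,\odot$.

A *sentence over $A$* may contain names for elements of $A$. Write $A\preccurlyeq_n B$ if $B$ extends $A$ and every $\Pi_n$-sentence over $A$ has the same value in both. By negation, one may equally use $\Sigma_n$-sentences here. A supremum over a larger set is at least as large, so:

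$$\text{if }A\preccurlyeq_n B,\text{ then every }\Sigma_{n+1}\text{-sentence over }A\text{ true in }A\text{ is true in }B.\tag{1}$$

**Lemma 1.** *Let $A,B$ be structures for the same language. If every $\Sigma_k$-sentence true in $A$ has positive value in $B$, then $\sigma^A\le\sigma^B$ for every $\Sigma_k$-sentence $\sigma$.*

*Proof.* Suppose $\sigma^B<\sigma^A$. Then $[\sigma^B,\sigma^A]$ contains a dyadic interval $I=[i2^{-m},(i+1)2^{-m}]$. A dyadic interval properly contained in $[0,1]$ lies in $[0,\frac12]$ or in $[\frac12,1]$. It is mapped onto a dyadic interval twice as long by $u\mapsto u\oplus u$ in the first case, and by $u\mapsto u\odot u$ in the second.

So some composite $t$ of these two maps sends $I$ onto $[0,1]$. Since $t$ is nondecreasing, the $\Sigma_k$-sentence $t(\sigma)$ has value $1$ in $A$ and value $0$ in $B$. This contradicts the hypothesis. ∎

Let $D_n(A)$ be the set of $\Sigma_{n+1}$-sentences over $A$ that are true in $A$. Lemma 1 gives the method of diagrams:

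$$\text{if all members of }D_n(A)\text{ have positive value in }B,\text{ then }A\preccurlyeq_n B\text{ after renaming elements of }B.\tag{2}$$

Indeed, let $\rho$ be a $\Pi_n$-sentence over $A$. Both $\rho$ and $\neg\rho$ are in $\Sigma_{n+1}$, so Lemma 1 gives $\rho^A=\rho^B$. This covers all atomic sentences, equalities included. Thus the interpretation of the names embeds $A$ in $B$, and we identify $A$ with its image.

**Lemma 2.** *Suppose every $\Sigma_{n+1}$-formula true of $\bar a$ in $A$ is true of $\bar b$ in $N$. Then there is $C$ with $A\preccurlyeq_n C$ and $\varphi(\bar a)^C=\varphi(\bar b)^N$ for every formula $\varphi(\bar x)$. In particular, $C$ and $N$ satisfy the same sentences.*

*Proof.* By adding constants interpreted as $\bar a$ in $A$ and as $\bar b$ in $N$, we may assume that the tuples are empty. Let $\operatorname{Th}(N)$ be the set of sentences true in $N$, and put
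$$S=\operatorname{Th}(N)\cup\{\chi\oplus\chi:\chi\in D_n(A)\}.$$
The sentence $\chi\oplus\chi$ is true exactly when $\chi$ has value at least $\frac12$.

Take finitely many members of $D_n(A)$ and write their $\wedge$-conjunction as $\theta(\bar d)$, where $\bar d$ lists the distinct names that occur. The $\Sigma_{n+1}$-sentence $\exists\bar y\,\theta(\bar y)$ is true in $A$, hence in $N$. So $\theta(\bar e)^N\ge\frac12$ for some $\bar e$. Interpreting $\bar d$ as $\bar e$ in $N$ shows that $S$ is finitely satisfiable.

By compactness, $S$ has a model $C$, and $A\preccurlyeq_n C$ by (2). Since $C\models\operatorname{Th}(N)$, Lemma 1 applied to $\varphi$ and $\neg\varphi$ gives $\varphi^N=\varphi^C$ for every sentence $\varphi$. ∎

**Lemma 3.** *If $A_0\preccurlyeq_n A_1\preccurlyeq_n\cdots$ has union $U$, then $A_i\preccurlyeq_n U$ for all $i$.*

*Proof.* We show by induction on $k\le n$ that $A_i\preccurlyeq_k U$ for all $i$. The case $k=0$ holds by exactness. Assume the claim for some $k<n$, and let $\sigma=\exists\bar y\,\rho(\bar y)$ be a sentence over $A_i$ with $\rho\in\Pi_k$. Then
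$$\sigma^U=\sup_{j\ge i}\ \sup_{\bar b\in A_j}\rho(\bar b)^U=\sup_{j\ge i}\sigma^{A_j}=\sigma^{A_i}.$$
The second equality is the induction hypothesis, and the third holds because $A_i\preccurlyeq_n A_j$. ∎

## 4. The construction

Let $M\models T$. Fix natural numbers $n_0\le n_1\le\cdots$ such that each axiom of $T$ lies in $\Pi_{n_j+2}$ for some $j$. We will take $n_j=n$ for Theorem 1 and $n_j=j$ for Theorem 2.

Put $M_0=M$. Given $M_j\models T$, extend $D_{n_j}(M_j)$ to a **maximal** set $\Phi_j$ of $\Sigma_{n_j+1}$-sentences over $M_j$ such that $T\cup\Phi_j$ is satisfiable. This is possible by compactness and Zorn's lemma. Let $M_{j+1}$ be a model of $T\cup\Phi_j$. By (2), we may assume $M_j\preccurlyeq_{n_j}M_{j+1}$.

Let $M^*=\bigcup_j M_j$. Lemma 3, applied to the part of the chain starting at $M_j$, gives $M_j\preccurlyeq_{n_j}M^*$ for every $j$.

The union is a model of $T$. To see this, write an axiom as $\forall\bar x\,\sigma(\bar x)$ with $\sigma\in\Sigma_{n_j+1}$ for all large $j$. Any tuple $\bar a$ of $M^*$ lies in $M_j$ for some such $j$. Then $\sigma(\bar a)$ is true in $M_j$, hence in $M^*$ by (1).

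Maximality gives the key property:

$$\text{if }M^*\preccurlyeq_{n_j}C\models T,\text{ then }\tau^C=\tau^{M^*}\text{ for every }\Pi_{n_j+1}\text{-sentence }\tau\text{ over }M_j.\tag{3}$$

Indeed, $M_{j+1}\preccurlyeq_{n_j}M^*\preccurlyeq_{n_j}C$, so both $M^*$ and $C$ satisfy $T\cup\Phi_j$ by (1). By maximality, in each of them the true $\Sigma_{n_j+1}$-sentences over $M_j$ are exactly the members of $\Phi_j$. Lemma 1, applied in both directions, shows that $\neg\tau$ has the same value in both. This proves (3).

## 5. Proofs of the theorems

**Proof of Theorem 1.** Take $n_j=n$ for all $j$. Since $M\preccurlyeq_n M^*$, every $\Sigma_{n+1}$-type realized in $M$ is realized in $M^*$, by (1).

Let $\bar a$ realize a $\Sigma_{n+2}$-type $\Gamma$ in $M^*$. Let $\Delta$ be the set of $\Sigma_{n+1}$-formulas true of $\bar a$ in $M^*$. It is a $\Sigma_{n+1}$-type because $M^*\models T$. We show that $T\cup\Delta\models\gamma$ for each $\gamma\in\Gamma$, so that $\Gamma$ is not $(n+2)$-existential.

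Let $\bar b$ realize $\Delta$ in some $N\models T$. Lemma 2 gives $M^*\preccurlyeq_n C\models T$ such that every formula has the same value at $\bar a$ in $C$ as at $\bar b$ in $N$. Write $\gamma=\exists\bar y\,\tau(\bar x,\bar y)$ with $\tau\in\Pi_{n+1}$. Every tuple of $M^*$ lies in some $M_j$, so (3) yields
$$\gamma(\bar b)^N=\gamma(\bar a)^C\ \ge\ \sup_{\bar c\in M^*}\tau(\bar a,\bar c)^C=\sup_{\bar c\in M^*}\tau(\bar a,\bar c)^{M^*}=\gamma(\bar a)^{M^*}=1.$$
Thus $\gamma$ is true of $\bar b$, as required. ∎

**Proof of Theorem 2.** Take $n_j=j$. Suppose that $\bar a$ realizes in $M^*$ an infinity-universal type $(\gamma_k)_{k<\omega}$, with associated function $f$. Choose $s$ with $\bar a\in M_s$, and let $\Delta$ be the $T$-type of all formulas true of $\bar a$ in $M^*$.

Fix $k>s$ and put $j=f(k)-1$. Since $f(k)\ge k$, we have $j\ge s$, so $\gamma_k(\bar a)$ is a $\Pi_{j+1}$-sentence over $M_j$. Let $\bar b$ realize $\Delta_{\Sigma_{j+1}}$ in some $N\models T$, and take $M^*\preccurlyeq_j C\models T$ from Lemma 2. By (3),
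$$\gamma_k(\bar b)^N=\gamma_k(\bar a)^C=\gamma_k(\bar a)^{M^*}=1.$$
So $T\cup\Delta_{\Sigma_{f(k)}}\models\gamma_k$ for all $k>s$. This contradicts clause 3 of the definition. ∎

## 6. Two remarks

Neither remark is used in the proofs above.

**Remark 1 (equality is necessary).** Theorem 1 fails if the types $\Delta$ may not use equality. Take $n=0$, $T=\varnothing$ and a single binary predicate $R$. The formula
$$\gamma(x_1,x_2)=\forall y\,\bigl(R(x_1,y)\to R(x_2,y)\bigr)$$
is true of every pair $(a,a)$, so no structure omits it.

However, no equality-free $\Sigma_1$-type $\Delta$ entails $\gamma$. To see this, realize $\Delta$ by a pair $(a_1,a_2)$. We may assume $a_1\ne a_2$, because duplicating an element changes no equality-free values. Now add an element $b$ with $R(a_1,b)=1$ and $R(a_2,b)=0$, choosing the other new values arbitrarily. The pair still realizes $\Delta$, by (1), but $\gamma$ has value $0$.

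**Remark 2 (the approximate Lablanquie lemma).** The conclusion of this lemma of [8] holds for the model $M^*$ of Theorem 1. Assume that $L$ has rational truth constants. Let $\gamma\in\Sigma_{n+2}$ be true of $\bar a$, let $\Delta$ be the set of $\Sigma_{n+1}$-formulas true of $\bar a$, and let $r\in[0,1)$ be rational.

By Lemma 1 and the proof of Theorem 1, the set
$$T\cup\{\delta\oplus\delta:\delta\in\Delta\}\cup\{\gamma\to\bar r\}$$
is unsatisfiable. By compactness and closure under $\wedge$, a single $\delta\in\Delta$ suffices. So in models of $T$, whenever $\delta$ has value at least $\frac12$, the value of $\gamma$ exceeds $r$. Hence the $\Sigma_{n+1}$-formula $\psi=\delta\odot\delta$ is true of $\bar a$, and $T\models\psi\to(\bar r\to\gamma)$.
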